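\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Qbar}{\overline{\QQ}}
\newcommand{\QA}{\QQ(A_4^\infty)}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tor}{\mathrm{tors}}
\newcommand{\odd}{\mathrm{odd}}
\newcommand{\Zm}[1]{\ZZ/#1\ZZ}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}

\begin{document}

\title[Torsion over $\QA$ via complex conjugation]{Complex conjugation and torsion subgroups of rational elliptic curves over $\QA$}
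\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Daniels, Derickx and Hatley found the 26 groups that occur as the torsion subgroup of an elliptic curve $E/\QQ$ over the compositum of all number fields of generalized $A_4$-type, and determined how often each occurs. We give a short proof of their theorem that can be checked by hand. Complex conjugation converts the order of the torsion subgroup into the degree of a rational cyclic isogeny, and one computation with $2\times2$ matrices realizes 21 of the groups infinitely often. The proof uses no classification of $2$-adic Galois images, and curves with complex multiplication need no separate treatment.
\end{abstract}

\maketitle

\section{Introduction}

By the Mordell--Weil Theorem, an elliptic curve has only finitely many torsion points over any number field. Over $\QQ$, the groups that they can form were found by Mazur.

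\begin{thm}[Mazur \cite{Mazur1}]\label{thm:mazur}
For an elliptic curve $E/\QQ$, the group $E(\QQ)_\tor$ is either cyclic of order $1,\dots,10$ or $12$, or isomorphic to $\Zm2\oplus\Zm{2M}$ with $1\leq M\leq4$.
\end{thm}

Over an infinite extension of $\QQ$ even finiteness can fail, but complete classifications are known for several such fields. These include the compositum of all quadratic fields \cite{LL,Fujita}, of all cubic fields \cite{DLNS} and of all $D_4$-extensions \cite{Daniels}, as well as the maximal abelian extension \cite{Chou}. This paper concerns a field introduced by Daniels, Derickx and Hatley \cite{DDH}.

\begin{defn}
A finite group is of {\bfseries generalized $A_4$-type} if it is a quotient of a subdirect product of transitive subgroups of $A_4\subseteq S_4$, that is, of copies of $A_4$ and of the Klein group $V_4$. The field $\QA$ is the compositum of all Galois number fields whose group is of generalized $A_4$-type.
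\end{defn}

Our purpose is to give a simpler proof of their main result.

\begin{thm}[{\cite[Theorem 1.7]{DDH}}]\label{thm:main}
For every elliptic curve $E/\QQ$, the group $E(\QA)_\tor$ is finite and isomorphic to one of the following $26$ groups:
\[
\begin{array}{ll}
\Zm M, & M=1,3,5,7,9,13,15,21,\\
\Zm2\oplus\Zm{2M}, & 1\leq M\leq 9,\\
\Zm3\oplus\Zm{3M}, & M=1,3,\\
\Zm4\oplus\Zm{4M}, & M=1,2,3,4,7,\\
\Zm M\oplus\Zm M, & M=6,8.
\end{array}
\]
The groups $\Zm{21}$, $\Zm{15}$, $\Zm2\oplus\Zm{14}$ and $\Zm3\oplus\Zm9$ arise from exactly $4$, $2$, $2$ and $1$ $\Qbar$-isomorphism classes of elliptic curves $E/\QQ$, respectively. Each of the other $22$ groups arises from infinitely many.
\end{thm}

The proof in \cite{DDH} bounds each $p$-primary component and then tests which components can occur together. It relies on the database of $2$-adic images \cite{RZB}, results on mod $p$ images \cite{Zywina}, a local-global principle for isogenies \cite{Sutherland}, degree bounds from \cite{LR} and a finiteness theorem from \cite{DLNS}. It also needs computer searches through subgroups of $\GL_2(\Zm n)$ and a separate study of curves with complex multiplication.

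None of this is needed below. The deep results that we keep from the original proof are Theorem \ref{thm:mazur} and the determination of the rational points on the curves $X_0(N)$. Otherwise we use textbook facts about elliptic curves, the genera of some classical modular curves, and Hilbert's irreducibility theorem. No result of \cite{DDH} is assumed.

The upper bound rests on the following observation. Let $c$ be complex conjugation. The kernel and the image of $1-c$ on a finite Galois-stable subgroup of $E$ are cyclic, up to one point of order $2$. If $c$ commutes with the Galois action, they combine into a rational cyclic isogeny whose degree measures the order of the \emph{whole} subgroup. In the other direction, three commutators of $2\times2$ matrices give the exact torsion subgroup for infinitely many members of each of 21 families.

The idea of controlling torsion by isogenies is central to \cite{DLNS,Chou,DDH}, and the splitting of odd torsion into eigenspaces of involutions is used in \cite{LL}. The closest precedent for Proposition \ref{prop:split} is the theorem of Gonz\'alez-Jim\'enez and Lozano-Robledo \cite[\S3]{GL} that an abelian mod $p$ image is diagonalizable for odd $p$, whose proof also uses complex conjugation. Lemmas \ref{lem:field}, \ref{lem:glue} and \ref{lem:square} are known, and we include their proofs. The main simplifications are in Propositions \ref{prop:split}, \ref{prop:full4}, \ref{prop:notfull4}, \ref{prop:no2} and \ref{prop:families}.

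After the preparations of Sections \ref{sec:field} and \ref{sec:isog}, we prove in Sections \ref{sec:odd} and \ref{sec:bound} that only the listed groups can occur, and in Section \ref{sec:realize} we determine how often they do. Section \ref{sec:compositum} deduces the theorem of \cite{DDH} on the compositum of all $A_4$-extensions.

Throughout, $\Qbar\subseteq\CC$, and $c\in G_\QQ=\Gal(\Qbar/\QQ)$ is complex conjugation. We write $L=\QA$. For an elliptic curve $E/\QQ$ we put
\[
T=E(L)_\tor=T(2)\oplus T_\odd,
\]
where $T(2)$ is the $2$-primary component. A subgroup of $E(\Qbar)$ is \emph{stable} if $G_\QQ$ preserves it. Since $L/\QQ$ is Galois, $T$ and its $n$-torsion subgroups $T[n]$ are stable.

\section{Fields of generalized $A_4$-type}\label{sec:field}

Of the group theory developed in \cite[\S2]{DDH}, we need only the following.

\begin{lemma}\label{lem:field}\
\begin{enumerate}
\item[\rm (1)] If $F\subseteq L$ is a Galois number field, then $G=\Gal(F/\QQ)$ has a normal elementary abelian $2$-subgroup $V$ such that $G/V$ has exponent dividing $3$.
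\item[\rm (2)] The field $L$ contains every abelian extension of $\QQ$ of exponent dividing $6$, and the square roots of every element of a cyclic cubic field.
\end{enumerate}
\end{lemma}

\begin{proof}
The property in (1) holds for $A_4$ and passes to products, subgroups and quotients. By definition $G$ is a subquotient of a power of $A_4$, so (1) follows.

The groups $\Zm2$ and $\Zm3$ are quotients of $V_4$ and $A_4$, which gives the first claim in (2). Now let $\theta\notin\QQ$ lie in a cyclic cubic field. As $L$ contains the square roots of all rational numbers, we may multiply $\theta$ by its norm and so assume that its norm is a square. Square roots $r_1,r_2,r_3$ of its conjugates then have rational product. Hence the Galois group of $\QQ(r_1,r_2,r_3)$ acts on the $r_i$ by cyclic permutations with an even number of sign changes. These signed permutations form a copy of $A_4$. The Galois group has order divisible by $3$, so it is $\Zm3$ or $A_4$, and $r_i\in L$.
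\end{proof}

In (1), the exponent of $G$ divides $6$, and the involutions of $G$ lie in $V$ and so commute. In particular $\zeta_5\notin L$, and $L$ contains no $S_3$-extension of $\QQ$. By (2), the group $T$ is unchanged by quadratic twists, and it contains every stable cyclic subgroup of order $2$, $3$, $7$ or $9$.

\begin{cor}\label{cor:E4}
If the discriminant $\Delta(E)$ is a rational square, then $E[4]\subseteq T$.
\end{cor}

\begin{proof}
Write $E\colon y^2=(x-e_1)(x-e_2)(x-e_3)$. The $e_i$ lie in $\QQ$ or in a cyclic cubic field, so all the differences $e_i-e_j$ are squares in $L$. This is the criterion for the points $(e_i,0)$ to lie in $2E(L)$; see \cite[Theorem 4.2]{Knapp}.
\end{proof}

\section{Rational isogenies and complex conjugation}\label{sec:isog}

We say that $E/\QQ$ \emph{has an $N$-isogeny} if it has a stable cyclic subgroup of order $N$, and that $N$ is an \emph{isogeny degree} if some $E/\QQ$ has an $N$-isogeny. We first record what we use about the curves $X_0(N)$.

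\begin{thm}[Fricke, Kenku, Mazur and others; see \cite{Mazur2,Kenku} and {\cite[Tables 3 and 4]{LR}}]\label{thm:isog}\
\begin{enumerate}
\item[\rm (1)] The isogeny degrees are $1,\dots,19$ and $21,25,27,37,43,67,163$.
\item[\rm (2)] If $E/\QQ$ has an $N$-isogeny with $N\in\{19,27,37,43,67,163\}$, then $j(E)\in\ZZ$. The curve $X_0(27)$ has exactly one noncuspidal rational point.
\item[\rm (3)] For $N=14,15,21$, the $j$-invariants of the curves with an $N$-isogeny are
\[
\begin{array}{ll}
N=14: & -3^3\cdot5^3,\quad 3^3\cdot5^3\cdot17^3;\\[2pt]
N=15: & -5^2/2,\quad -5^2\cdot241^3/2^3,\quad -5\cdot29^3/2^5,\quad 5\cdot211^3/2^{15};\\[2pt]
N=21: & 3^3\cdot5^3/2,\quad -3^2\cdot5^6/2^3,\quad -3^3\cdot5^3\cdot383^3/2^7,\\
 & -3^2\cdot5^3\cdot101^3/2^{21}.
\end{array}
\]
\item[\rm (4)] For $N=5,7,9,13$, the curve $X_0(N)$ is $\PP^1_\QQ$, with a coordinate $t$ in which $j-1728$ equals
\[
\begin{array}{ll}
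N=5: & (t^2+22t+125)(t^2+4t-1)^2/t;\\[2pt]
N=7: & (t^4+14t^3+63t^2+70t-7)^2/t;\\[2pt]
N=9: & (s^2+18s-27)^2/s,\quad\text{where } s=t(t^2+9t+27);\\[2pt]
N=13: & (t^2+6t+13)(t^6+10t^5+46t^4+108t^3+122t^2+38t-1)^2/t.
\end{array}
\]
\end{enumerate}
\end{thm}

Two independent isogenies can be joined into one in the usual way.

\begin{lemma}\label{lem:glue}
Let $A$ and $B$ be finite stable cyclic subgroups of $E$ with $A\cap B=0$, and let $\phi\colon E\to E/B$ be the quotient map. Then
\[
E/B\xrightarrow{\ \hat\phi\ }E\longrightarrow E/A
\]
is a rational cyclic isogeny of degree $|A||B|$.
\end{lemma}

\begin{proof}
Otherwise the composite kills $(E/B)[p]$ for some prime $p$, so that $W=\hat\phi((E/B)[p])$ lies in $A$. If $p$ does not divide $|B|$, then $W=E[p]$, although $A$ is cyclic. If $p$ divides $|B|$, then $\phi(W)=0$, so $W\subseteq A\cap B=0$. This is impossible because the dual of a cyclic isogeny is cyclic.
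\end{proof}

Complex conjugation will supply $A$ and $B$. It acts on the real two-dimensional torus $E(\CC)$, and it acts on the tangent plane at the origin as a reflection. Thus $S=(1-c)E(\CC)$ is a compact connected subgroup of dimension one, on which $c=-1$. Both $S$ and $E(\CC)/S$ are circles, so their finite subgroups are cyclic. For a finite stable subgroup $M$ of $E$, put
\[
M^+=\{P\in M: cP=P\},\qquad M^-=(1-c)M.
\]

\begin{lemma}\label{lem:circle}
We have $|M^+||M^-|=|M|$ and $M^+\cap M^-\subseteq M^+\cap S\subseteq S[2]$. The groups $M^-$ and $M^+/(M^+\cap S)$ are cyclic.
\end{lemma}

\begin{proof}
The groups $M^+$ and $M^-$ are the kernel and image of $1-c$ on $M$. A point of $M^+\cap S$ satisfies $P=cP=-P$. Finally, $M^-$ lies in $S$, and $M^+/(M^+\cap S)$ embeds in $E(\CC)/S$.
\end{proof}

\section{The prime-to-$2$ part of $E(\QA)_\tor$}\label{sec:odd}

In this section we treat all odd primes together.

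\begin{prop}\label{prop:split}
The group $T_\odd$ is finite and is a direct sum of two stable cyclic subgroups. Moreover, there is a rational isogeny of odd degree from $E$ to a curve that has a $|T_\odd|$-isogeny.
\end{prop}

\begin{proof}
Let $M=T[p^k]$ with $p$ an odd prime. By Lemma \ref{lem:circle}, $M=M^+\oplus M^-$ and both summands are cyclic. We claim that they are stable. This is clear if one of them is zero, so assume that neither is. Let $G\subseteq\Aut(M)$ be the image of $G_\QQ$, and let $V$ be as in Lemma \ref{lem:field}. Then $c\in V$. Every element of $V$ commutes with $c$ and has square $1$, so it acts by a sign on each of the cyclic $p$-groups $M^\pm$. Hence $V\subseteq\{\pm1,\pm c\}$, and the only possible conjugates of $c$ in $G$ are $c$ and $-c$. But the number of conjugates divides $[G:V]$, which is odd. So $c$ is central in $G$, and the claim follows.

Summing over $p$, we see that for every odd $n$ the group $T[n]$ is a direct sum of two stable cyclic subgroups. Lemma \ref{lem:glue} and Theorem \ref{thm:isog} give $|T[n]|\leq163$. Thus $T_\odd=T[n]$ for some $n$, and Lemma \ref{lem:glue} gives the last assertion.
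\end{proof}

\begin{prop}\label{prop:odd}
The group $T_\odd$ is cyclic of order $1,3,5,7,9,13,15$ or $21$, or is isomorphic to $\Zm3\oplus\Zm3$ or $\Zm3\oplus\Zm9$.
\end{prop}

\begin{proof}
The order $N$ of $T_\odd$ is an odd isogeny degree. The Weil pairing excludes $\Zm5\oplus\Zm5$, since $\zeta_5\notin L$. It remains to exclude cyclic groups of order
\[
N\in\{11,17,25\}\cup\{19,27,37,43,67,163\}.
\]
On such a group $G_\QQ$ acts by a character $\psi$ with values in the cyclic group $(\Zm N)^\times$, and $\psi^6=1$. So $\psi^3$ takes values in $\{\pm1\}$. Twisting $E$ by $\psi^3$ replaces $\psi$ by $\psi^4$, and we may therefore assume that $E$ has a point of order $N$ over a field $K$ whose degree divides $\gcd(3,\varphi(N))$.

For $N=11,17,25$ we get $K=\QQ$, contrary to Theorem \ref{thm:mazur}. In the other cases $j(E)\in\ZZ$, so $E$ has good or additive reduction at a prime of $K$ above $2$. The residue field has at most $8$ elements. A torsion point of odd order then has order at most $(1+\sqrt8)^2<15$ if the reduction is good, and at most $4$ if it is additive \cite[V.1.1, VII.3.1, VII.6.1]{Silverman}. This contradicts $N\geq19$.
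\end{proof}

\section{Bounding the possible torsion structures}\label{sec:bound}

We now bring in the prime $2$. Propositions \ref{prop:full4}, \ref{prop:notfull4} and \ref{prop:no2} cover all elliptic curves over $\QQ$, and together they prove the first assertion of Theorem \ref{thm:main}.

\subsection{The case when $E$ has a rational point of order $2$}\label{sec:with2}
Here $\QQ(E[2])$ has degree at most $2$, so $E[2]\subseteq T$ and each group $\Gal(\QQ(E[2^k])/\QQ)$ is a $2$-group. By Lemma \ref{lem:field}, $G_\QQ$ acts on $T(2)$ through an elementary abelian $2$-group. In view of Proposition \ref{prop:split}, its action on all of $T$ is commutative.

\begin{prop}\label{prop:full4}
If $E(\QQ)[2]\neq0$ and $E[4]\subseteq T$, then $T$ is isomorphic to $\Zm4\oplus\Zm{4M}$ with $1\leq M\leq4$, or to $\Zm8\oplus\Zm8$.
\end{prop}

\begin{proof}
Let $n$ be a multiple of $4$, and put $A=T[n]^+$ and $B=T[n]^-$. These groups are stable, since the Galois action is commutative. Both contain $S[2]=(1-c)S[4]$, because $S[4]\subseteq T[n]$. By Lemma \ref{lem:circle}, $A\cap B=A\cap S=S[2]$. So $S[2]$ is stable, and $A/S[2]$ and $B/S[2]$ are stable cyclic subgroups of $E/S[2]$ with trivial intersection. By Lemma \ref{lem:glue},
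\[
|A||B|/4=|T[n]|/4
\]
is an isogeny degree. It is a multiple of $4$, hence is $4$, $8$, $12$ or $16$. As $n$ is arbitrary, $T$ has order $16$, $32$, $48$ or $64$. The result follows since $T$ contains $E[4]$ and is generated by two elements.
\end{proof}

\begin{prop}\label{prop:notfull4}
If $E(\QQ)[2]\neq0$ and $E[4]\not\subseteq T$, then $T$ is isomorphic to $\Zm2\oplus\Zm{2M}$ with $1\leq M\leq9$, or to $\Zm6\oplus\Zm6$.
\end{prop}

\begin{proof}
Suppose that $P\in T$ has order $n=2^k\geq4$. Then $T[n]=\langle P\rangle\oplus\langle Q\rangle$ with $Q$ of order $2$. The point $R=\frac n2P$ is rational, as it generates $\frac n2T[n]$. For $\sigma\in G_\QQ$ write
\[
\sigma P=m_\sigma P+d_\sigma Q,\qquad \sigma Q=Q+e_\sigma R,
\]
with $m_\sigma$ odd and $d_\sigma,e_\sigma\in\{0,1\}$. The relations $\sigma\tau P=\tau\sigma P$ and $\sigma^2P=P$ read
\[
d_\tau e_\sigma=d_\sigma e_\tau,\qquad m_\sigma^2\equiv1+\tfrac n2d_\sigma e_\sigma\pmod n.
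\]
By Corollary \ref{cor:E4} the point $Q$ is not rational, so $e_\tau=1$ for some $\tau$. The first relation then gives $d_\sigma=d_\tau e_\sigma$ for all $\sigma$. Thus either $\langle P\rangle$ is stable, or
\begin{equation}\label{eq:alt}
m_\sigma^2\equiv1+\tfrac n2e_\sigma\pmod n\qquad\text{for all }\sigma\in G_\QQ.
\end{equation}

If $n=4$ or $8$, then \eqref{eq:alt} fails for $\sigma=\tau$, so $\langle P\rangle$ is stable. If $n=32$, then $\langle P\rangle$ is not stable by Theorem \ref{thm:isog}, and \eqref{eq:alt} gives $m_\sigma\equiv\pm1+8e_\sigma\pmod{16}$. Hence
\[
\sigma(2P+Q)=(\pm2P+e_\sigma R)+(Q+e_\sigma R)=\pm(2P+Q).
\]
A quadratic twist of $E$ would then have a rational point of order $16$, contrary to Theorem \ref{thm:mazur}.

It follows that $T(2)\simeq\Zm2\oplus\Zm n$ with $n\in\{2,4,8,16\}$, and that $E$ has a $\min(n,8)$-isogeny. The latter property is preserved by isogenies of odd degree. By Proposition \ref{prop:split}, $\min(n,8)\,|T_\odd|$ is an even isogeny degree, so it is at most $18$. For $n=16$ this forces $T_\odd=0$, and so $n\,|T_\odd|\leq18$ in every case. This leaves only the groups in the statement.
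\end{proof}

\subsection{The case when $E$ has no rational point of order $2$}
Now $\Gal(\QQ(E[2])/\QQ)$ is $\Zm3$ or $S_3$, according as $\Delta(E)$ is or is not a square. We need one Diophantine fact. Cases of it appear in \cite{GL,DDH}, and Gonz\'alez-Jim\'enez \cite{GJ} has found all isogeny degrees compatible with a square discriminant. We use the same auxiliary curves as \cite{GJ}, and find their rational points by hand.

\begin{lemma}\label{lem:square}
If $\Gal(\QQ(E[2])/\QQ)\simeq\Zm3$, then $E$ has no $N$-isogeny for $N=5,9,13,21$.
\end{lemma}

\begin{proof}
Curves with $j=1728$ have a rational point of order $2$, so $j(E)-1728=c_6^2/\Delta(E)$ is a nonzero square. For $N=21$ this is impossible, since $j(E)-1728$ has odd $2$-adic valuation by Theorem \ref{thm:isog}(3). For $N=5,9,13$, Theorem \ref{thm:isog}(4) gives a rational point with $t\neq0$ on
\[
C\colon y^2=t(t^2+ut+v),\qquad (u,v)=(22,125),\ (9,27),\ (6,13),
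\]
respectively. We show that there is no such point.

Recall descent by $2$-isogeny \cite[Chapter III]{ST}. The classes of $1$, $v$ and the nonzero $t$-coordinates of rational points form a subgroup $D(C)$ of $\QQ^\times/\QQ^{\times2}$, whose elements are represented by divisors of $v$ of either sign. The rank $r$ of $C(\QQ)$ satisfies $2^{r+2}=|D(C)||D(C')|$, where $C'$ is the curve $y^2=t(t^2-2ut+u^2-4v)$.

In our three cases $u^2<4v$, so $t\geq0$ on $C$. As $v$ is a prime power, $|D(C)|\leq2$. For $N=5$ and $13$, replacing $(t,y)$ by $(4t,8y)$ turns $C'$ into $y^2=t(t^2-\frac u2t-1)$, so $D(C')\subseteq\{\pm1\}$. For $N=9$ the curve $C'$ is $y^2=t(t^2-18t-27)$, and $D(C')\subseteq\{\pm1,\pm3\}$. A point on it with $t=-z^2\neq0$ would make $27-18z^2-z^4$ a square. If $z\in3\ZZ_3$, this number has $3$-adic valuation $3$, and otherwise it lies in $-z^4(1+3\ZZ_3)$. In neither case is it a square, so $-1\notin D(C')$. Thus $|D(C')|\leq2$ and $r=0$ in all three cases.

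A rational point $(t,y)$ of $C$ with $t\neq0$ is therefore torsion. So is its translate by $(0,0)$, which has first coordinate $v/t$. By the Nagell--Lutz Theorem, $t$ is a positive divisor of $v$. Then $(y/t)^2=t+u+v/t$ is one of $148,52,37,21,20$, none of which is a square.
\end{proof}

\begin{prop}\label{prop:no2}
Suppose that $E(\QQ)[2]=0$.
\begin{enumerate}
\item[\rm (1)] If $\Delta(E)$ is not a square, then $T=T_\odd$ is one of the groups in Proposition \ref{prop:odd}.
\item[\rm (2)] If $\Delta(E)$ is a square, then $T\simeq\Zm4\oplus\Zm{4M}$ with $M=1,3$ or $7$.
\end{enumerate}
\end{prop}

\begin{proof}
The only nonzero stable subgroup of $E[2]$ is $E[2]$ itself. Since $L$ contains no $S_3$-extension, this proves (1).

In (2) we have $E[4]\subseteq T$ by Corollary \ref{cor:E4}. Suppose that $T$ has a point of order $8$. Then the stable group $4T[8]$ is all of $E[2]$, so $E[8]\subseteq T$. By Lemma \ref{lem:field}, $c$ commutes on $E[8]$ with each of its conjugates $c'=\sigma c\sigma^{-1}$. Now $c$ is trivial on $E[2]$ and has determinant $-1$ on the $2$-adic Tate module. So $\pi=(1+c)/2$ and $\pi'=\sigma\pi\sigma^{-1}$ are idempotent endomorphisms of rank one of that module. Since
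\[
cc'-c'c=4(\pi\pi'-\pi'\pi),
\]
they commute on $E[2]$, and hence have the same pair of eigenlines there. Every $\sigma$ therefore preserves this pair of lines, and so fixes the third line of $E[2]$. This contradicts $E(\QQ)[2]=0$, and we conclude that $T(2)=E[4]$.

An isogeny of odd degree does not change $\QQ(E[2])$. By Proposition \ref{prop:split} and Lemma \ref{lem:square}, $|T_\odd|$ is not divisible by $5$, $9$, $13$ or $21$. Proposition \ref{prop:odd} leaves $|T_\odd|=1,3$ or $7$.
\end{proof}

\section{Realizing each possible torsion structure}\label{sec:realize}

To finish the proof of Theorem \ref{thm:main}, we count the $j$-invariants that give each group. Note that none of
\begin{equation}\label{eq:max}
\Zm4\oplus\Zm{28},\qquad\Zm{21},\qquad\Zm{15},\qquad\Zm3\oplus\Zm9
\end{equation}
embeds in another group on the list. So if $T$ contains one of these four groups, it equals that group.

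\subsection{The structures that occur infinitely often}
Let $\rho_{E,n}\colon G_\QQ\to\GL_2(\Zm n)$ describe the action on $E[n]$. We use the following standard consequence of Hilbert's irreducibility theorem, applied to the field of modular functions of level $n$.

\begin{thm}[see {\cite[Lemma 3.5]{Zywina}}]\label{thm:hilbert}
Let $H\subseteq\GL_2(\Zm n)$ be a subgroup that contains $-1$ and has surjective determinant. If the modular curve $X_H$ is isomorphic to $\PP^1_\QQ$, then there are elliptic curves $E/\QQ$ with infinitely many distinct $j$-invariants such that $\pm\rho_{E,n}(G_\QQ)=H$ in a suitable basis.
\end{thm}

\begin{prop}\label{prop:families}
Let $a\mid b$ be positive integers with $ab\in\{1,\dots,10,12,13,16,18\}$, and put
\[
a'=\gcd(2a,ab),\qquad b'=\gcd(2b,ab).
\]
Then $T\simeq\Zm{a'}\oplus\Zm{b'}$ for infinitely many $j$-invariants.
\end{prop}

\begin{proof}
Let $n=16\cdot9\cdot5\cdot7\cdot13$, so that $ab\mid n$ and, by Section \ref{sec:bound}, $T\subseteq E[n]$ for every $E/\QQ$. Consider the group
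\[
H_{a,b}=\left\{\mat\alpha\beta\gamma\delta\in\GL_2(\Zm n)\ :\ a\mid\beta,\ \ b\mid\gamma,\ \ \alpha^6\equiv1\bmod ab\right\}.
\]
It contains $-1$ and has surjective determinant. With $N=ab$, the preimages of $H_{a,b}$ and $H_{1,N}$ in $\GL_2(\widehat\ZZ)$ are conjugate by $\diag(a,1)$, so the two groups have isomorphic modular curves over $\QQ$. The curve of $H_{1,N}$ is the quotient of $X_1(N)$ by the diamond operators $\langle\alpha\rangle$ with $\alpha^6=1$. For $N=5,10$ it is $X_1(N)$. For $N=13,16$ it is the quotient by $\{\pm1,\pm3,\pm4\}$ and $\{\pm1,\pm7\}$, respectively. For the other $N$ it is $X_0(N)$. All these curves have genus $0$; see \cite[Table 5]{JKS} for $N=13,16$. Each is $\PP^1_\QQ$, since $X_1(N)$ has a rational cusp.

By Theorem \ref{thm:hilbert}, it suffices to show that if $\pm\rho_{E,n}(G_\QQ)=H_{a,b}$, then $T$ equals
\[
M=\{(x,y)\in(\Zm n)^2: b'x=a'y=0\}.
\]

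First, $H_{a,b}$ acts commutatively on $T$. If $ab$ is even, then $E$ has a rational point of order $2$ and this was seen in Section \ref{sec:with2}. If $ab$ is odd, then $H_{a,b}$ maps onto $\GL_2(\Zm2)$, so $T=T_\odd$ and Proposition \ref{prop:split} applies. The elements
\[
w=\mat100{-1},\qquad u=\mat1a01,\qquad v=\mat10b1
\]
of $H_{a,b}$ satisfy
\[
wu-uw=\mat0{2a}00,\quad vw-wv=\mat00{2b}0,\quad uv-vu=\mat{ab}00{-ab}.
\]
These three matrices kill $T$, which says exactly that $T\subseteq M$.

Conversely, let $g=\left(\begin{smallmatrix}\alpha&\beta\\\gamma&\delta\end{smallmatrix}\right)\in H_{a,b}$. It preserves $M$, since $b'\beta$ and $a'\gamma$ are multiples of $ab$, which kills $M$. We have $\alpha^6\equiv1\pmod{b'}$, and $\delta^2\equiv1\pmod{a'}$ because $a'\mid24$. On the odd part of $M$, the matrix $g$ acts as $\diag(\alpha,\delta)$. The $2$-primary part of $M$ is zero unless $ab$ is even. In that case $\alpha$ and $\delta$ are odd, so
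\[
g^2=\mat{\alpha^2+\beta\gamma}{\beta(\alpha+\delta)}{\gamma(\alpha+\delta)}{\delta^2+\beta\gamma}
\]
acts on it as $\diag(\alpha^2,\delta^2)$. This action is trivial, since $\alpha^6\equiv1$ implies $\alpha^2\equiv1$ modulo a power of $2$. Hence $\QQ(M)/\QQ$ is abelian of exponent dividing $6$, and $M\subseteq T$ by Lemma \ref{lem:field}.
\end{proof}

Table \ref{tab:families} lists the 21 groups obtained in this way.

\begin{table}[ht]
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|l|l|}\hline
$a$ & $b$ & $T$\\\hline\hline
$1$ & $1,3,5,7,9,13$ & $\Zm b$\\
$1$ & $2,4,6,8,10,12,16,18$ & $\Zm2\oplus\Zm b$\\
$2$ & $2,4,6,8$ & $\Zm4\oplus\Zm{2b}$\\
$3$ & $3,6$ & $\Zm b\oplus\Zm b$\\
$4$ & $4$ & $\Zm8\oplus\Zm8$\\\hline
\end{tabular}
\medskip
\caption{The torsion structures given by Proposition \ref{prop:families}}\label{tab:families}
\end{table}

\begin{lemma}
The group $\Zm4\oplus\Zm{28}$ occurs for infinitely many $j$-invariants.
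\end{lemma}

\begin{proof}
Let the coordinate $t$ on $X_0(7)$ in Theorem \ref{thm:isog}(4) run through the nonzero squares. We obtain infinitely many $j$-invariants of curves with a $7$-isogeny for which $j-1728$, and hence $\Delta$, is a nonzero square. Now apply Corollary \ref{cor:E4} and \eqref{eq:max}.
\end{proof}

\subsection{The structures that occur finitely often}

\begin{lemma}
The groups $\Zm{21}$ and $\Zm2\oplus\Zm{14}$ occur for exactly $4$ and $2$ $j$-invariants, respectively.
\end{lemma}

\begin{proof}
By \eqref{eq:max}, $T\simeq\Zm{21}$ if and only if $E$ has a $21$-isogeny. The group $\Zm2\oplus\Zm{14}$ can arise only in Section \ref{sec:with2}, where it is the only group of order divisible by $7$. So it occurs if and only if $E$ has a $14$-isogeny. Theorem \ref{thm:isog}(3) gives the two counts.
\end{proof}

\begin{lemma}
The group $\Zm{15}$ occurs for exactly $2$ $j$-invariants.
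\end{lemma}

\begin{proof}
This group requires a $15$-isogeny, so only four $j$-invariants are possible. None is $0$ or $1728$, so each determines $E$ up to quadratic twist and therefore determines $T$. On the curve $E\colon y^2+xy+y=x^3+x^2-3x+1$ (Cremona label \texttt{50b1}), duplication acts on $x$-coordinates by
\[
x\longmapsto\frac{x^4+5x^2-10x}{4x^3+5x^2-10x+5}.
\]
This map fixes $0$ and swaps $1$ with $-1$. So the points with $x=0$ generate a stable group $A$ of order $3$, and the rational point $(1,0)$ generates a group $B$ of order $5$. The curves $E$, $E/A$, $E/B$ and $E/(A+B)$ all have $15$-isogenies. Their $j$-invariants are not integers, so they do not have complex multiplication. Any two are joined by an isogeny of degree $3$, $5$ or $15$, so their $j$-invariants are distinct and exhaust the four possibilities.

The first two curves have a rational point of order $5$ and a $3$-isogeny, so $T\simeq\Zm{15}$ by \eqref{eq:max}. Each of the last two contains a stable subgroup isomorphic to $E[5]/B\simeq\mu_5$, which meets $T$ trivially since $\zeta_5\notin L$. If $T\simeq\Zm{15}$ for one of them, Lemma \ref{lem:glue} would produce a $75$-isogeny, which is impossible.
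\end{proof}

\begin{lemma}
The group $\Zm3\oplus\Zm9$ occurs for $j=0$ and for no other $j$-invariant.
\end{lemma}

\begin{proof}
The curve $y^2=x^3+s$ has $3$-division polynomial $3x(x^3+4s)$. It is $3$-isogenous to $y^2=x^3-27s$, and the kernels of this isogeny and of its dual are both given by $x=0$. Consider this isogeny $E_1\to E_2$ for
\[
E_1\colon y^2=x^3+16,\qquad E_2\colon y^2=x^3-432.
\]
Each $E_i$ has a second stable subgroup $B_i$ of order $3$, given by $x=-4$ and $x=12$, respectively. As $B_2$ is not the kernel of the dual, the kernel $A$ of $E_1\to E_2\to E_2/B_2$ is cyclic of order $9$, and $A\cap B_1=0$. By \eqref{eq:max}, $E_1(L)_\tor=A\oplus B_1\simeq\Zm3\oplus\Zm9$. Lemma \ref{lem:glue} gives the $27$-isogeny
\[
E_1/B_1\longrightarrow E_1\longrightarrow E_2\longrightarrow E_2/B_2,
\]
whose two middle curves have $j=0$.

By Proposition \ref{prop:split} and Lemma \ref{lem:glue}, any $E$ with $T\simeq\Zm3\oplus\Zm9$ is one of the two middle curves of a rational cyclic $27$-isogeny. By Theorem \ref{thm:isog}(2), that isogeny is $\Qbar$-isomorphic to the one above. Hence $j(E)=0$.
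\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\section{Torsion over the compositum of the $A_4$-extensions}\label{sec:compositum}

Let $\QQ_{A_4}\subseteq L$ be the compositum of all Galois extensions of $\QQ$ with group $A_4$. The second theorem of \cite{DDH} follows quickly from Section \ref{sec:bound}.

\begin{cor}[{\cite[Theorem 1.8]{DDH}}]
For every elliptic curve $E/\QQ$, the group $U=E(\QQ_{A_4})_\tor$ is one of the groups in Theorem \ref{thm:mazur}, or is cyclic of order $13$, $14$, $18$ or $21$, or is isomorphic to $\Zm2\oplus\Zm{14}$.
\end{cor}

\begin{proof}
Let $G\subseteq A_4^k$ be a subdirect product. As a $G$-module under conjugation, $V_4^k$ has all its composition factors of order $4$, and so does $G\cap V_4^k$. A homomorphism $G\to\{\pm1\}$ therefore kills this subgroup, which has odd index, and so is trivial. Thus $\QQ_{A_4}$ has no quadratic subfield.

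By the Weil pairing, $U$ contains neither $E[3]$ nor $E[4]$. As $U\subseteq T$, its odd part $U_\odd$ is cyclic. Moreover, a stable subgroup of $U$ on which $G_\QQ$ acts through a $2$-group consists of rational points. This applies to $U[3]$ and $U[5]$, so $15\nmid|U|$ by Theorem \ref{thm:mazur}.

If $E(\QQ)[2]=0$, then $U(2)$ is a proper stable subgroup of $E[4]$, hence $0$ or $E[2]$, and Proposition \ref{prop:no2} gives the result. If $E(\QQ)[2]\neq0$, then $U(2)$ is rational too, so $U=E(\QQ)_\tor$ unless $|U_\odd|$ is $7$ or $9$. In those two cases $E[4]\not\subseteq T$ by Proposition \ref{prop:full4}. Then $E[2]$ is not rational by Corollary \ref{cor:E4}, and $U$ is cyclic of order $14$ or $18$.
\end{proof}

\end{document}
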